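# Degree Complexity of Hirota–Kimura Discretizations

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

A quadratic differential equation has a natural birational discretization, due to Kahan [K] and to Hirota and Kimura [HK], [KH]. Write $\tilde x$ for the next value of $x$, and put
$$\langle x\rangle=x+\tilde x,\qquad \langle xy\rangle=x\tilde y+\tilde xy .$$
One replaces $\dot x$ by $(\tilde x-x)/\epsilon$, each linear term $x$ by $\langle x\rangle$, and each quadratic term $xy$ by $\langle xy\rangle$. The resulting equations are linear both in the old and in the new variables. They define a birational map $f$, which we call the HK map. Its degree complexity is
$$\delta(f)=\lim_{n\to\infty}(\deg f^n)^{1/n},$$
and $\log\delta(f)$ is its algebraic entropy [BV]. A map acting by translations on the fibers of an abelian fibration has $\delta=1$, so $\delta>1$ excludes algebraic integrability.

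Hirota and Kimura discovered that the HK maps of the Euler top and the Lagrange top are integrable. Petrera, Pfadler and Suris [PPS1] conjectured that the same holds for every algebraically completely integrable quadratic system. They later reported experimental evidence against this, for instance for the Volterra chain with more than four sites [PPS2]. Non-integrable HK maps of the plane are studied in [PSZ] and [Z]. For the classical tops and chains, however, we know of no proof of non-integrability. In particular, it has remained to decide whether the construction extends to the Kovalevskaya top, or to any other heavy top.

We settle this for all heavy tops. The Euler–Poisson equations are
$$I\dot\Omega=I\Omega\times\Omega+\gamma\times c,\qquad \dot\gamma=\gamma\times\Omega,$$
where $I={\rm diag}(A,B,C)$ is positive and $c\in{\bf R}^3$. The Euler case is $c=0$. In the Lagrange case, $c$ lies on an axis of rotational symmetry of $I$.

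**Theorem 1.** *Let $f$ be the HK map of a heavy top, with any step $\epsilon\ne0$. Then $\delta(f)=1$ if and only if the top is of Euler or Lagrange type. In all other cases $\delta(f)\ge1+\sqrt2$, and $\delta(f)\ge3$ if $A,B,C$ are distinct.*

Thus the HK map of the Kovalevskaya top is not integrable for any step size. The same method applies to the periodic Volterra and Toda chains,
$$\dot x_i=x_i(x_{i+1}-x_{i-1}),\qquad\text{and}\qquad \dot a_i=a_i(b_{i+1}-b_i),\quad \dot b_i=a_i-a_{i-1}\qquad(i\in{\bf Z}/N).$$

**Theorem 2.** *Let $\epsilon\ne0$ and $N\ge3$. The HK map of the Volterra chain has $\delta=1$ for $N=3,4$, and $\delta\ge2$ for $N\ge5$. The HK map of the Toda chain has $\delta\ge(1+\sqrt5)/2$ for every $N\ge 3$.*

The Kovalevskaya top and both chains are algebraically completely integrable [AMV], [FV]. Each therefore gives a counterexample to the conjecture of [PPS1]. The assertions $\delta=1$ follow from known integrals. The new results are the lower bounds, which we do not claim to be the exact values of $\delta$.

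Our approach has two steps. First we send some coordinates to infinity with suitable weights. This cannot increase degrees, a principle used for families of surface maps by Xie [X]. In the limit, some variables merely change sign at each step. The others follow a map of ${\bf P}^2$, ${\bf P}^1\times{\bf P}^1$ or ${\bf P}^3$ whose coefficients have period two. Then we follow the orbits of the exceptional hypersurfaces of this map and show that none falls into the indeterminacy locus. Degree growth can then be read from the action on the Picard group. This second step is the method of Fornæss and Sibony [FS], developed in [DF] and [BKTAM].

## §1. The maps.

Write $\Omega=(p,q,r)$. Rescaling $\Omega$ by $\epsilon$ and $\gamma$ by $\epsilon^2$, we may take $\epsilon=1$. The HK map of the top is then given by
$$\begin{aligned}
A(\tilde p-p)&=(B-C)\langle qr\rangle+c_3\langle\gamma_2\rangle-c_2\langle\gamma_3\rangle, &\tilde\gamma_1-\gamma_1&=\langle r\gamma_2\rangle-\langle q\gamma_3\rangle,\\
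B(\tilde q-q)&=(C-A)\langle rp\rangle+c_1\langle\gamma_3\rangle-c_3\langle\gamma_1\rangle, &\tilde\gamma_2-\gamma_2&=\langle p\gamma_3\rangle-\langle r\gamma_1\rangle,\\
C(\tilde r-r)&=(A-B)\langle pq\rangle+c_2\langle\gamma_1\rangle-c_1\langle\gamma_2\rangle, &\tilde\gamma_3-\gamma_3&=\langle q\gamma_1\rangle-\langle p\gamma_2\rangle.
\end{aligned}\tag{1.1}$$

We use the product formula of Dinh and Nguyên [DN]. If $\pi$ is a dominant rational map and $\pi\circ f=g\circ\pi$, then
$$\delta(f)=\max\{\delta(g),\ \delta(f|\pi)\}.\tag{1.2}$$
Here $\delta(f|\pi)$ is the growth rate of the degrees of $f^n$ restricted to a very general fiber. In particular, $\delta$ is a birational invariant. For birational $f$, we have $\delta(f|\pi)=1$ if the fibers are curves, or if $f$ acts linearly between them.

**Lemma 1.1.** *In the Euler and Lagrange cases, $\delta(f)=1$.*

*Proof.* In the Lagrange case, $f$ commutes with the rotations about the symmetry axis. It has four independent rational integrals invariant under these rotations ([KH], [PPS2]). The quotient by the complexified rotations has one-dimensional fibers, and so does the map from this quotient to the values of the integrals. Now apply (1.2) twice.

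In the Euler case, $f$ is linear in $\gamma$ over the HK map for $\Omega$. If $A,B,C$ are distinct, the latter has two independent rational integrals [HK]. Otherwise it fixes one component of $\Omega$ and is linear in the other two. Again (1.2) applies. $\square$

From now on the top is of neither type. Signed permutations of the axes with determinant one preserve the form of (1.1). We may therefore arrange that
$$c_1\ne0,\qquad B\ne A,\qquad B\ne C.$$
Indeed, if the moments are distinct, we label the axes so that $c_1\neq0$. If exactly two are equal, we call the third one $B$. Then $c_1$ or $c_3$ is nonzero, and we interchange the first and third axes if necessary. Rescaling $\gamma$, we also take $c_1=-1$. We set
$$\alpha=A-C,\qquad\beta=B-C,\qquad\tau=A-B,\qquad\eta=\alpha+\tau,\qquad m=4\alpha\tau .$$
Thus $\beta\tau\ne0$, $\beta=\alpha-\tau$ and $m=\eta^2-\beta^2$. Two moments are equal exactly when $\alpha=0$.

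## §2. Degenerations and exceptional orbits.

**Lemma 2.1.** *(a) Let $f_t$ be a rational self-map of affine space over ${\bf C}(t)$. Suppose its components are quotients of polynomials in $(x,t)$ whose denominators do not vanish identically at $t=0$. If $f_0$ is dominant, then $\deg f_0^n\le\deg f_t^n$ for all $n$.*

*(b) Suppose $f$ is regular at a general point of a linear subspace $V$ and induces a dominant self-map of $V$. Then $\deg(f|_V)^n\le\deg f^n$.*

*Proof.* (a) Choose a homogeneous lift $P_t$ of $f_t$, with coefficients in ${\bf C}[t]$, such that $P_0$ lifts $f_0$. Since $f_0$ is dominant, $P_0^n\ne0$. By Gauss's lemma $P_t^n=R_tP'_t$, where $R_t$ is a scalar polynomial, $P'_t$ has degree $\deg f_t^n$, and both have coefficients in ${\bf C}[t]$. Then $P'_0$ is a nonzero lift of $f_0^n$.

(b) The same argument applies, with restriction to $V$ in place of $t=0$. $\square$

In our applications $f_t$ is conjugate to $f$ by a scaling of the coordinates, so (a) gives $\delta(f)\ge\delta(f_0)$.

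Next let $X$ be ${\bf P}^d$ or ${\bf P}^1\times{\bf P}^1$, and let $g_0,g_1,\dots$ be birational self-maps of $X$. We call a point $x$ *free* at time $j$ if $g_j$ is regular at $x$, $g_{j+1}$ is regular at $g_j(x)$, and so on forever. The following is the criterion of [FS], stated for a sequence of maps.

**Lemma 2.2.** *Suppose each $g_j$ is regular and injective off a hypersurface $\Sigma_j$, and every component of $\Sigma_j$ contains a point which is free at time $j$. Then $(g_{n-1}\circ\cdots\circ g_0)^*=g_0^*\cdots g_{n-1}^*$ on ${\rm Pic}(X)$.*

*Proof.* Write each $g_j$ by homogeneous or bihomogeneous polynomials without common factor. We must show that no common factor appears on composing. Such a factor would define an irreducible hypersurface $D$, every point of which meets a point of indeterminacy within $n$ steps.

The successive images of $D$ are hypersurfaces, up to and including the first time $j$ at which the image lies in $\Sigma_j$. Such a time $j<n$ must exist, and the image is then dense in a component of $\Sigma_j$. The points of this component which survive the next $n-j$ steps form a Zariski open set. This set is nonempty by hypothesis. So a general point of $D$ survives all $n$ steps, a contradiction. $\square$

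## §3. The limit of the top.

In (1.1), give $p,q,r,\gamma_1,\gamma_2,\gamma_3$ the weights $1,2,3,2,3,4$. That is, replace $p$ by $p/t$, $q$ by $q/t^2$, and so on. After multiplying each equation by the appropriate power of $t$ and setting $t=0$, only the terms of highest weight remain:
$$\begin{aligned}
\langle qr\rangle&=0, &\langle r\gamma_2\rangle&=\langle q\gamma_3\rangle,\\
-\alpha\langle rp\rangle&=\langle\gamma_3\rangle, &\langle r\gamma_1\rangle&=\langle p\gamma_3\rangle,\\
C(\tilde r-r)&=\tau\langle pq\rangle+\langle\gamma_2\rangle,\qquad &\tilde\gamma_3-\gamma_3&=\langle q\gamma_1\rangle-\langle p\gamma_2\rangle.
\end{aligned}\tag{3.1}$$

We introduce the birational coordinates
$$\mu=\frac qr,\quad u=\frac1r,\quad Y=\frac{\mu p}r,\quad W=\frac{\mu\gamma_3}r,\quad V=\frac{\mu^2\gamma_1}r,\quad \kappa=W+\frac{\gamma_2}r,$$
and divide each equation of (3.1) by $r\tilde r$. The first row becomes
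$$\tilde\mu=-\mu,\qquad\tilde\kappa=-\kappa .$$
With $S=(C+\kappa)(\tilde u-u)-\tau(Y+\tilde Y)$, the other two rows become
$$\begin{aligned}
W\tilde u-\tilde Wu&=\alpha(\tilde Y-Y),\qquad &\tilde V+V&=-Y\tilde W-\tilde YW,\\
W\tilde u+\tilde Wu&=S, &\tilde V-V&=-S-\kappa(Y+\tilde Y)-Y\tilde W+\tilde YW.
\end{aligned}$$
Put $w=2W-\kappa$ and $v=2V-\kappa Y$. Taking sums and differences, we obtain the equivalent system
$$\begin{aligned}
(w+\kappa)\tilde u&=S+\alpha(\tilde Y-Y),\qquad &v&=S-w\tilde Y,\\
(\tilde w-\kappa)u&=S-\alpha(\tilde Y-Y), &\tilde v&=-S-\tilde wY.
\end{aligned}\tag{3.2}$$
Define
$$F_\kappa(w)=(w-C)(w+\tau)-\beta(C+\kappa),\qquad G_\kappa(w)=(w+C)(w-\tau)-\beta(C-\kappa).$$

**Lemma 3.1.** *The system (3.1) defines a birational map $f_0$, and $\delta(f)\ge\delta(f_0)$. The functions $\mu,\kappa,u,Y,\tilde u,\tilde Y$ are birational coordinates on ${\bf C}^6$.*

*Proof.* Given these six quantities, with $u\tilde u\ne0$, the equations (3.2) determine $w,v,\tilde w,\tilde v$. So they parametrize an irreducible variety of solutions.

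The first row of (3.2) is a linear system for $(\tilde u,\tilde Y)$ with determinant $\pm F_\kappa(w)$. Its solution has $\tilde u\ne0$ for general $v$, because $\beta\ne0$. In the same way the second row is a linear system for $(u,Y)$, with determinant $\pm G_{-\kappa}(\tilde w)$. Hence the variety of solutions projects birationally both to the old and to the new variables.

For general old variables, the linear system (3.1) thus has exactly one solution with $\tilde r\ne0$. Its determinant is therefore not identically zero. By Cramer's rule, Lemma 2.1(a) applies. $\square$

Let $u_n,Y_n,w_n$ denote the values along an orbit of $f_0$, and put $\kappa_n=(-1)^n\kappa$. The left column of (3.2) gives
$$(w_n-C)u_{n+1}-\beta Y_{n+1}=-(C+\kappa_n)u_n-\eta Y_n,\tag{3.3}$$
$$(w_n+C)u_{n-1}-\beta Y_{n-1}=(C-\kappa_n)u_n-\eta Y_n.\tag{3.4}$$
The right column gives two expressions for $v_n$. Equating them, we get
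$$(w_n+\tau)Y_{n+1}-(w_n-\tau)Y_{n-1}+2\tau Y_n=(C+\kappa_n)u_{n+1}-(C-\kappa_n)u_{n-1}-2\kappa_nu_n .$$
We multiply by $\beta$ and eliminate $Y_{n\pm1}$ by (3.3) and (3.4). The result is
$$F_{\kappa_n}(w_n)\,u_{n+1}=G_{\kappa_n}(w_n)\,u_{n-1}-2(Cw_n+\alpha\kappa_n)u_n-mY_n.\tag{3.5}$$

By (1.2), it suffices to find the degree growth for a very general value of $\kappa$. We fix $\kappa\in{\bf C}$ transcendental over the algebraic closure $k$ of ${\bf Q}(A,B,C)$. Anything proved for all such $\kappa$ holds also for $-\kappa$. Write $F=F_\kappa$ and $G=G_\kappa$, and choose $\theta$ with
$$\theta^2=-\beta\kappa .$$
Numbers algebraic over $k(\theta)$ can be expanded as Puiseux series in $1/\theta$. The symbols $O(\cdot)$ and $o(\cdot)$ will refer to the orders of these formal series. For $w=O(\theta)$ we have
$$F(w)=w^2+\theta^2+O(\theta),\qquad G(w)=w^2-\theta^2+O(\theta).\tag{3.6}$$
The roots of $F$ are $\pm i\theta+O(1)$, and those of $G$ are $\pm\theta+O(1)$.

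**Lemma 3.2.** *If $F(w)=0$, then $G(w-2jC)\ne0$ for $j\ge0$, and $F(w-2jC)\ne0$ for $j\ge1$.*

*Proof.* We have $G(w-2jC)=-2\theta^2+O(\theta)$ and $F(w-2jC)=-4jCw+O(1)$. $\square$

## §4. Tops with two equal moments.

Here $\alpha=m=0$. By the left column of (3.2), the ratio $(w_n+\kappa_n)/u_n$ does not depend on $n$. So (3.5) becomes a recurrence for $w_n$ alone. Namely, $(w_n,w_{n+1})=\varphi_{\kappa_n}(w_{n-1},w_n)$, where
$$\varphi_\kappa(x,w)=\left(w,\ \kappa+\frac{G(w)(x-\kappa)-2Cw(w+\kappa)}{F(w)}\right).\tag{4.1}$$
The functions $\kappa,w_{-1},w_0$ are algebraically independent. To see this, start from the coordinates $\mu,\kappa,u_{-1},Y_{-1},u_0,Y_0$. By (3.4) we may replace $Y_{-1}$ by $w_0$, and then $u_{-1}$ by $w_{-1}=\kappa+(w_0+\kappa)u_{-1}/u_0$.

We regard $\varphi_\kappa$ as a map of ${\bf P}^1\times{\bf P}^1$. For fixed $w$ it is a Möbius transformation in $x$, which is invertible unless $F(w)G(w)=0$. At $w=\infty$ it is
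$$(x,\infty)\mapsto(\infty,x-2C).\tag{4.2}$$
The exceptional curves are the four lines $F(w)G(w)=0$. Each carries one point of indeterminacy. This point has $x=\infty$ if $G(w)=0$, and $x$ finite if $F(w)=0$.

**Lemma 4.1.** *A general point of each exceptional line is free for the sequence $\varphi_\kappa,\varphi_{-\kappa},\varphi_\kappa,\dots$.*

*Proof.* If $F(w)=0$, the line is mapped to the point $(w,\infty)$. By (4.2) and Lemma 3.2, the orbit continues regularly as
$$(w,\infty)\mapsto(\infty,w-2C)\mapsto(w-2C,\infty)\mapsto(\infty,w-4C)\mapsto\cdots .$$

Now let $G(w_0)=0$. The finite part of this line is mapped to a point $(w_0,w_1)$. We show by induction that
$$w_n=w_0+O(1)\quad(n\text{ even}),\qquad w_n=\kappa+O(\theta)\quad(n\text{ odd}),$$
with no denominator vanishing.

For even $n$, (3.6) gives $F(w_n)=2\theta^2+O(\theta)$ and $G(w_n)=O(\theta)$, and $G(w_0)=0$. The numerator in (4.1) is thus $O(\theta^3)$. Hence $w_{n+1}=\kappa+O(\theta)$.

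For odd $n$, both $F_{-\kappa}(w_n)$ and $G_{-\kappa}(w_n)$ equal $w_n^2+O(\theta^2)$, and $w_n^2$ has order exactly $\theta^4$. Also $w_n(w_n-\kappa)=O(\theta^3)$. Therefore
$$w_{n+1}+\kappa=(1+O(\theta^{-2}))(w_{n-1}+\kappa)+O(\theta^{-1}),$$
and $w_{n+1}=w_{n-1}+O(1)$. $\square$

**Theorem 1: two equal moments.** *If two moments are equal and the top is not of Euler or Lagrange type, then $\delta(f)\ge1+\sqrt2$.*

*Proof.* Let $h_1,h_2$ be the classes of the lines $x={\rm const}$ and $w={\rm const}$. By (4.1),
$$\varphi_{\pm\kappa}^*h_1=h_2,\qquad\varphi_{\pm\kappa}^*h_2=h_1+2h_2 .$$
The characteristic polynomial is $z^2-2z-1$. By Lemmas 2.2 and 4.1, the degrees of the compositions grow like $(1+\sqrt2)^n$. Now apply (1.2) and Lemma 3.1. $\square$

## §5. Tops with three distinct moments.

Now $m\ne0$. The relations (3.3–5) are homogeneous in the $u_j$ and $Y_j$, so they define a birational map of ${\bf P}^3$,
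$$g_\kappa:[u_-:Y_-:u:Y]\mapsto[u:Y:u_+:Y_+].$$
By Lemma 3.1, $f_0$ is semiconjugate to $(\kappa,x)\mapsto(-\kappa,g_\kappa(x))$ by a dominant map. By (3.4) we have $w=L/u_-$, where
$$L=\beta Y_--\eta Y+(C-\kappa)u-Cu_- .$$
Define the quadratic forms
$$\hat F=u_-^2F(L/u_-),\qquad\hat G=u_-^2G(L/u_-),\qquad Z=\hat G-2(CL+\alpha\kappa u_-)u-mYu_- .$$
Then (3.3) and (3.5) give
$$g_\kappa=\Big[\hat Fu:\ \hat FY:\ u_-Z:\ \beta^{-1}\big((L-Cu_-)Z+((C+\kappa)u+\eta Y)\hat F\big)\Big].\tag{5.1}$$

**Lemma 5.1.** *The quadric $Z=0$ is irreducible, and $g_\kappa$ has degree 3. It is regular and injective off $\Sigma_\kappa=\{u_-\hat F\hat GZ=0\}$.*

*Proof.* In the coordinates $u_-,L,u,Y$, the form $Z$ has degree one in $Y$, with coefficient $-mu_-$. Moreover
$$Z|_{u_-=0}=L(L-2Cu)\tag{5.2}$$
is nonzero, so $Z$ is irreducible. A common factor in (5.1) would divide both $\hat F$ and $u_-Z$, which are coprime.

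Off $\Sigma_\kappa$ we have $u_+=u_-Z/\hat F\ne0$. We can then recover $w$ from (3.3), $u_-$ from (3.5), and $Y_-$ from (3.4). $\square$

To find free points we use the planes $u=0$ and $u_-=0$, which are interchanged. We write their points as
$$P(w,s,y)=\Big[s:\frac{(w+C)s+\eta y}\beta:0:y\Big],\qquad Q(w,s,y)=\Big[0:y:s:\frac{(w-C)s+\eta y}\beta\Big],$$
and we put
$$M(w,s,y)=\big(\beta(C+\kappa)-\eta(w-C)\big)s-my .$$

**Lemma 5.2.** *(a) Suppose that $s$, $F(w)$ and $s'=(G(w)s-my)/F(w)$ are nonzero. Then $g_\kappa$ is regular at $P(w,s,y)$ and maps it to $Q(w,s',y)$.*

*(b) If $M(w,s,y)\ne0$, then $g_{-\kappa}$ is regular at $Q(w,s,y)$ and maps it to $P(w-2C,s,y)$.*

*Proof.* At $P(w,s,y)$ we have $L=ws$, $\hat F=s^2F(w)$ and $Z=ss'F(w)$. Substitution in (5.1) gives (a).

At $Q(w,s,y)$, with parameter $-\kappa$, we have
$$L=\beta y-\eta Y+(C+\kappa)s=M/\beta,\qquad\hat F=L^2,\qquad Z=L(L-2Cs).$$
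So (5.1) equals $L^2(s,Y,0,y)$, where $Y=((w-C)s+\eta y)/\beta$. This proves (b). $\square$

**Lemma 5.3.** *Suppose that*
$$w=\omega\theta+O(1),\qquad s=-\frac m{2\theta^2}\,(\sigma+o(1)),$$
*where $(\omega,\sigma)$ is $(\pm1,1)$ or $(2,2)$. Then $P(w,s,1)$ is free for $g_\kappa,g_{-\kappa},\dots$.*

*Proof.* By (3.6), $F(w)\ne0$. Also $s'$ has the same form as $s$, with $\sigma$ replaced by $\sigma'$, where
$$\sigma'-1=\frac{\omega^2-1}{\omega^2+1}\,(\sigma-1).$$
Further, $M(w,s',1)=m(\sigma'/2-1)+o(1)$. So both parts of Lemma 5.2 apply whenever $\sigma'\ne0,2$. They leave $\omega$ unchanged.

In the first case, all the successive values of $\sigma$ equal 1. In the second they are $1+(3/5)^j$, $j\ge1$. None of these is 0 or 2. $\square$

**Lemma 5.4.** *Every component of $\Sigma_{\pm\kappa}$ contains a free point.*

*Proof.* For each type of component, it is enough to treat one sign of $\kappa$.

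The components of $\hat G=0$ are the planes $L=wu_-$ with $G(w)=0$. Such a plane contains $P(w,-m/(2\theta^2),1)$, which is free by Lemma 5.3.

The components of $\hat F=0$ are the planes $L=wu_-$ with $F(w)=0$. At a general point of such a plane $u_-Z\ne0$, and (5.1) maps this point to $Q(w,1,0)$. For $w'=O(\theta)$ and $s\neq0$, we have $M(w',s,0)=(-\theta^2+O(\theta))s\ne0$. Together with Lemma 3.2, this shows that Lemma 5.2 applies at every later step.

Finally, we treat the components $u_-=0$ and $Z=0$ of $\Sigma_{-\kappa}$ together. Take $w=2\theta$, and define $s$ by the equation $M(w,s,1)=2\beta Cs$. Thus
$$s=\frac m{\beta(\kappa-C)-\eta(w-C)}=-\frac m{2\theta^2}\,(2+o(1)).$$
At $Q(w,s,1)$ we have $u_-=0$ and $L=2Cu\ne0$. By (5.2), this point lies on both components. Lemma 5.2(b) maps it to $P(w-2C,s,1)$, which is free by Lemma 5.3. $\square$

**Theorem 1: three distinct moments.** *If $A,B,C$ are distinct and $c\ne0$, then $\delta(f)\ge3$.*

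*Proof.* By Lemmas 2.2, 5.1 and 5.4, the composition of the first $n$ maps of the sequence $g_\kappa,g_{-\kappa},\dots$ has degree $3^n$. Apply (1.2) and Lemma 3.1. $\square$

With Lemma 1.1 and §4, this completes the proof of Theorem 1.

## §6. The Volterra and Toda chains.

For both chains, a scaling of the variables reduces us to $\epsilon=1$.

**Theorem 2: Volterra chain.** *We have $\delta=1$ for $N=3,4$, and $\delta\ge2$ for $N\ge5$.*

*Proof.* For $N=3,4$, the HK map has $N-1$ independent rational integrals [PPS2], so $\delta=1$ by (1.2).

Let $N\ge5$. By Lemma 2.1(b), we may restrict to the invariant subspace $x_5=\dots=x_N=0$. There the equations are
$$\begin{aligned}
\tilde x_1-x_1&=\langle x_1x_2\rangle, &\tilde x_2-x_2&=\langle x_2x_3\rangle-\langle x_1x_2\rangle,\\
\tilde x_3-x_3&=\langle x_3x_4\rangle-\langle x_2x_3\rangle,\qquad &\tilde x_4-x_4&=-\langle x_3x_4\rangle.
\end{aligned}$$
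Replace $x_1$ by $x_1/t$ and set $t=0$. The second equation becomes $\langle x_1x_2\rangle=0$, so that $\tilde x_1=x_1$ and $\tilde x_2=-x_2$. With $(x,y)=(x_3,x_4)$ and $b=1/(1+x_2)$, the last two equations become
$$\tilde x-x=b\langle xy\rangle,\qquad\tilde y-y=-\langle xy\rangle .$$
Their solution is the quadratic Cremona map
$$\psi_b[x:y:z]=[x(z+x+by):\ y(z-x-by):\ z(z+x-by)].$$
It alternates with $\psi_{b'}$, where $b'=1/(1-x_2)$. For $x_2\ne0,\pm1$, we have $b'\ne\pm b$.

The points of indeterminacy of $\psi_b$ are
$$[-1:0:1],\qquad[0:1:b],\qquad[b:-1:0].$$
The exceptional lines $z=x+by$, $z=-x-by$ and $z=by-x$ are mapped respectively to
$$[1:0:1],\qquad[0:-1:b],\qquad[b:-1:0].$$
The first two images are regular fixed points of both $\psi_b$ and $\psi_{b'}$. The third is sent by $\psi_{b'}$ to $[b:1:0]$, which $\psi_b$ sends back to $[b:-1:0]$. Both of these steps are regular.

The same holds with $b$ and $b'$ interchanged. By Lemma 2.2, the compositions have degree $2^n$. Lemma 2.1(a) and (1.2) now give $\delta\ge2$. $\square$

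**Theorem 2: Toda chain.** *For $N\ge3$, we have $\delta\ge(1+\sqrt5)/2$.*

*Proof.* Restrict to the invariant subspace $a_3=\dots=a_N=0$, and pass to the quotient with coordinates
$$a_1,\qquad a=a_2,\qquad u_1=b_2-b_1,\qquad u=b_3-b_2 .$$
In terms of the unknowns $s=\langle a_1\rangle$, $D=\tilde u_1-u_1$, $\tilde a$ and $\tilde u$, the HK equations are
$$s(1-u_1)=a_1(2+D),\qquad D=\langle a\rangle-2s,\qquad\tilde a-a=\langle au\rangle,\qquad\tilde u-u=s-2\langle a\rangle .$$
Put $\xi=a_1/u_1$ and $u_1=v/t$. The first equation becomes $s(t-v)=\xi v(2+D)$, and we have
$$\tilde v=v+tD,\qquad\tilde\xi=(ts-\xi v)/\tilde v .$$
At $t=0$, this gives $\tilde v=v$, $\tilde\xi=-\xi$ and $s=-e(2+\langle a\rangle)$, where $e=\xi/(1-2\xi)$. So $e$ alternates with $e'=-\xi/(1+2\xi)$.

Set $w=u-(2+e)a$. The remaining two equations have the unique solution
$$\tilde a=a\,\frac{1+w-2e}{1-w},\qquad\tilde w=w-2e-(4+e+e')\tilde a.\tag{6.1}$$
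The limit map is birational, so Lemma 2.1(a) applies.

We take $\xi$ transcendental, and use two consecutive values $(x,w)$ of $w$ as coordinates on ${\bf P}^1\times{\bf P}^1$. Eliminating $a$, we find that the step with parameter $e$ is
$$(x,w)\mapsto\left(w,\ \frac{(w+1-2e)x-2(1+e')w+2(e-e'+2ee')}{w-1}\right).$$
As in §4, there is one point of indeterminacy on each of the exceptional lines $w=1$ and $w=2e-1$. It has $x$ finite on the first line and $x=\infty$ on the second.

The line $w=1$ is mapped to $(1,\infty)$. Its orbit then runs through the points $(\infty,w_j)$ and $(w_j,\infty)$, where $w_j=1-2j(1+e)$. Since $e$ is transcendental, $w_j\ne2e-1$, so these points are free.

By (6.1), the line $w=2e-1$ is mapped to the point $a=0$, $w=-1$. From then on $a=0$, and $w$ takes the values $-1-2je-2j'e'$ with $j,j'\ge0$. As a rational function of $\xi$, each of these equals $-1$ at $\xi=0$. So none equals 1, and this orbit is free as well.

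The action on the Picard group is $h_1\mapsto h_2$, $h_2\mapsto h_1+h_2$, with characteristic polynomial $z^2-z-1$. Lemma 2.2 and (1.2) complete the proof. $\square$
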